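# Scale dependence of the Collins function and the azimuthal asymmetry in semi-inclusive DIS on a longitudinally polarized target

Claude

*Autonomous unpublished manuscript*

The corrected description of the HERMES asymmetry $A_{UL}^{\sin\phi}$ in Ref. [1] has the Collins function as its only polarized fragmentation input, and takes its strength from data at the $Z$ pole. To control such a description one must know how the Collins function depends on the scale. One must also know the size of the twist-3 fragmentation function $\tilde H$ that accompanies it.

A closed large-$N_c$ equation for the Collins function was proposed in Ref. [2], but it rests on a Lorentz invariance relation that lacks the three-parton term found later [3]. The complete one-loop equations [4,5] do not close. Global fits keep only their diagonal part [6] or approximate the evolution in other ways, and fit $\tilde H$ independently [7]. Closed large-$N_c$ equations are known for twist-3 parton distributions [8] and for the T-even fragmentation function $E(z)$ [9]. This note treats the T-odd case. It finds the combination that evolves autonomously, the asymptotic exponents of the Collins function with their first colour correction, and the limiting size of $\tilde H$.

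For massless quarks, the equation of motion and the Lorentz invariance relation [3] read

$$H=-2zH_1^{\perp(1)}+\tilde H,\qquad \tilde H=2z\int_0^u\! dw\,\frac{\hat H^{\Im}_{FU}}{u-w},\qquad \frac Hz=-\Big(1-z\frac{d}{dz}\Big)H_1^{\perp(1)}-\frac2z\int_0^u\! dw\,\frac{\hat H^{\Im}_{FU}}{(u-w)^2}. \tag{1}$$

Here $\hat H_{FU}(z,z_1)$ is the quark-gluon-quark function, $u=1/z$ and $w=1/z_1$. Write $\bar\beta=1-\beta$, and similarly for other fractions, and define

$$\hat H^{\Im}_{FU}=w(u-w)^2\,C(u,w),\qquad c_n(\beta)=\int_1^\infty\! du\,u^{1-n}C(u,\beta u),\qquad A_n=\int_0^1\! d\beta\,\beta\bar\beta\,c_n,\qquad B_n=\int_0^1\! d\beta\,\beta\,c_n .$$

I take real $n>0$ for which these integrals converge absolutely, and assume that $H_1^{\perp(1)}$ vanishes at $z=1$. Let $K_n$, $L_n$, $\tilde L_n$ be the moments $\int_0^1dz\,z^n$ of $H_1^{\perp(1)}$, $H/z$, $\tilde H/z$. Then Eq. (1) gives

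$$K_n=-\frac2n(A_n+B_n),\qquad \tilde L_n=2A_n,\qquad L_n=\frac2n\big[(n+2)A_n+2B_n\big]. \tag{2}$$

The evolution variable is $\tau=(N_c/b_0)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$, where $b_0=(11N_c-2n_f)/3$. I use $S_n=\psi(n+1)-\psi(1)$. At one loop and leading order in $N_c$ the results are the following.

**(i)** For every initial correlator, $H/z$ obeys a closed DGLAP equation with the kernel

$$P(t)=\frac{2}{(1-t)_+}+1+\frac12\delta(1-t),\qquad\text{so that}\qquad L_n(\tau)=e^{-\gamma_n\tau}L_n(0),\quad \gamma_n=2S_n-\frac12-\frac1{n+1}. \tag{3}$$

**(ii)** Correlators of the form $C_g=[g(u)-g(w)]/(u-w)$ keep this form under evolution. For them $H_1^{\perp(1)}$ itself evolves with $P$, and

$$\tilde L_n=-\lambda_nK_n,\qquad \lambda_n=\frac{n(n-1)}{2(n+1)(S_n-1)+n-1}. \tag{4}$$

**(iii)** Every correlator approaches this family. In particular,

$$K_n(\tau)=-\frac{e^{-\gamma_n\tau}}{2+\lambda_n}\Big[L_n(0)+O(e^{-\Delta_n\tau})\Big],\qquad \Delta_n=\frac{12}{(n+1)(n+4)}, \tag{5}$$

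and Eq. (4) holds asymptotically whenever $L_n(0)\neq0$.

The diagonal approximation gives the exponent $2S_n-3/2$, which is too small by $n/(n+1)$. The equation of Ref. [2] has the same kernel $P$, but acting on $zH_1^{\perp(1)}$, and so gives $\gamma_{n-1}$ in place of $\gamma_n$.

The derivation starts by relating the evolution of $C$ to that of parton distributions. Three-parton fragmentation functions do not mix with two-parton ones [5], and their one-loop kernel is a sum over pairs of partons. For a pair $a,b$, let $\xi_{a,b}$ be the light-cone fractions entering the operator and $\eta_{a,b}$ those leaving the hadronic matrix element, with $\xi_a+\xi_b=\eta_a+\eta_b$. In light-cone gauge the loop contains the lines $a$, $b$ and an exchanged line. For a parton distribution, the three poles in the minus momentum give

$$V(\xi|\eta)=r_b\,\theta(\xi_b)-r_a\,\theta(-\xi_a)+(r_a-r_b)\,\theta(\xi_b-\eta_b)=r_a\Theta(\xi_a,\eta_a)+r_b\Theta(\xi_b,\eta_b), \tag{6}$$

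with rational functions $r_{a,b}(\xi|\eta)$ and $\Theta(\xi,\eta)=\theta(\xi)-\theta(\xi-\eta)$. Contact terms have $r_a=r_b$. Diagrams with crossed legs are treated in the same way with $\eta_a\leftrightarrow\eta_b$.

For positive fractions this kernel is symmetric with respect to the conformal weight $\omega_0=\prod_i\xi_i^{2j_i-1}$, where $j=1$ for quarks and $3/2$ for gluons [10]. Hence $r_b(\xi|\eta)\,\omega_0(\eta)=r_a(\eta|\xi)\,\omega_0(\xi)$ identically.

In a fragmentation function the sign of a fraction tells on which side of the final-state cut the parton lies. If $\xi_a$ and $\xi_b$ have the same sign, the loop is uncut. Then $\eta_{a,b}$ must have that sign too, and the kernel is Eq. (6). If $\xi_a<0<\xi_b$, exactly one line is cut, which selects one residue:

- for $\eta_{a,b}<0$ the cut line is $b$, giving $r_b$;
- for $\eta_{a,b}>0$ it is $a$, giving $-r_a$;
- for $\xi_a<\eta_a<0<\eta_b$ it is the exchanged line, giving $r_a-r_b$.

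All cases are summarized by

$$V_{\rm frag}(\xi|\eta)={\rm sgn}(\xi_a\xi_b\eta_a\eta_b)\big[r_a\Theta(\eta_b,\xi_b)+r_b\Theta(\eta_a,\xi_a)\big]=\frac{\omega(\xi)}{\omega(\eta)}\,V(\eta|\xi),\qquad \omega=\omega_0\prod_i{\rm sgn}\,\xi_i. \tag{7}$$

The self-energy terms are the same in both problems. The fragmentation correlator divided by $\omega$ therefore evolves with the transposed spacelike kernel, like a coefficient function. This holds for any $N_c$.

The three fractions are $(-u,\,u-w,\,w)$, so $\omega=|uw|(u-w)|u-w|$. The Fourier transform of the operator is $u\hat H_{FU}$ for $u>w>0$, and goes into its complex conjugate under $u\leftrightarrow w$. Its imaginary part divided by $\omega$ is thus the *symmetric* extension of $C$. Inserting the known large-$N_c$ quark-gluon kernel [10] gives

$$\partial_\tau C=\big(\mathcal K+\mathcal K'+\tfrac32\big)C, \tag{8}$$

$$\mathcal KC=\int_0^1\!\frac{d\alpha}{\alpha}\Big[\bar\alpha^2C(\bar\alpha u+\alpha w,w)+\bar\alpha\,C(\bar\alpha u,w)-2C(u,w)\Big]+2\int_0^1\! d\alpha\,\bar\alpha\int_0^{\bar\alpha}\! d\alpha'\,C(\alpha'u+\alpha w,w).$$

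The operator $\mathcal K'$ is obtained by exchanging the roles of the two arguments. For $u,w>0$ the nonlocal part of $\mathcal KC$ is $\int dv\,k(v|u,w)\,C(v,w)$, with the positive density

$$k(v|u,w)=\begin{cases}\dfrac vu\Big[\dfrac1{u-v}+\dfrac{2w-v}{w^2}\Big], & 0<v<\min(u,w),\\[2mm] \dfrac{(w-v)^2}{(w-u)^2}\Big[\dfrac1{v-u}+\dfrac{2w-u}{w^2}\Big], & u<v<w,\\[2mm] \dfrac1{u-v}\Big[1+\dfrac{v(v-w)^2}{u(u-w)^2}\Big], & w<v<u.\end{cases} \tag{9}$$

To prove (i), take $w=\beta u<u$ and project Eq. (8) onto $A_n$ and $B_n$. The operator $\mathcal K'$ acts at fixed $u$ and is symmetric with the weight $\beta\bar\beta^2$. Its contribution therefore follows from the elementary integrals

$$\mathcal K'\frac1{\bar\beta}=\frac{\ln\bar\beta-1}{\bar\beta},\qquad \mathcal K'\frac1{\bar\beta^2}=\frac{\ln\bar\beta-1}{\bar\beta^2}+\frac2{\bar\beta}. \tag{10}$$

In $\mathcal K$, impose a cutoff $u-v>\delta u$. The subtraction term becomes $(2\ln\delta-\ln\bar\beta)\,C$, which cancels the logarithms in Eq. (10). Together with the constant $3/2$, these terms contribute $(\tfrac12+2\ln\delta)A_n$ to $\partial_\tau A_n$ and $(\tfrac12+2\ln\delta)B_n+2A_n$ to $\partial_\tau B_n$.

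In the rest of $\mathcal K$, an initial point $(tu,\beta tu)$ feeds two final points. The third line of Eq. (9) takes it to $(u,\beta tu)$; call this the direct term. The first line takes it to $(u,tu)$, by the symmetry of $C$; call this the crossed term. Each contributes $\int_0^{1-\delta}dt\,t^n\int_0^1d\beta\,\beta\,c_n(\beta)\,W$, with

$$\begin{aligned}W_A^{\rm dir}&=1+\bar\beta\,\frac{t(1+t)}{\bar t}-\frac{t^2\bar\beta}{1-t\beta}, & W_A^{\rm cr}&=1+\bar t\bar\beta-\frac{t^2\bar\beta}{1-t\beta},\\ W_B^{\rm dir}&=\frac{1+t}{\bar t}-\frac t{1-t\beta}-\frac{t^2\bar\beta}{(1-t\beta)^2}, & W_B^{\rm cr}&=1+\bar\beta+\frac t{1-t\beta}.\end{aligned} \tag{11}$$

Define

$$Y_n=\int_0^1dt\,t^{n+2}\int_0^1d\beta\,\frac{\beta\bar\beta\,c_n(\beta)}{1-t\beta}.$$

After an integration by parts, the last term of $W_B^{\rm dir}$ gives $(n+2)Y_n-B_n$. The cutoff drops out, and

$$\begin{aligned}\partial_\tau A_n&=\Big(\frac12-2S_n-\frac1{n+1}-\frac2{n+2}\Big)A_n+\frac2{n+1}B_n-2Y_n,\\ \partial_\tau B_n&=\Big(2+\frac1{n+1}\Big)A_n-\Big(\frac12+2S_n\Big)B_n+(n+2)Y_n.\end{aligned} \tag{12}$$

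In the combination $(n+2)A_n+2B_n$ the term $Y_n$ cancels, and the remainder is $-\gamma_n$ times the same combination. By Eq. (2), this proves (i).

Published results provide two checks. First, Eqs. (2) and (12) give

$$\partial_\tau K_n=\Big(\frac32-2S_n\Big)K_n-2\Big[\frac{A_n}{n+2}-\frac{2B_n}{n+1}+Y_n\Big]. \tag{13}$$

This equation and Eq. (3) agree with the large-$N_c$ limit of Eq. (14) of Ref. [5], once Eq. (1) is used. In that paper $\hat e_I=H$, $\hat e_\partial=-H_1^{\perp(1)}$ and ${\rm Im}\,\hat E_F=2\hat H^\Im_{FU}$, up to a common factor. Equation (13) does not close, because the weight in $Y_n$ contains $\ln\bar\beta$.

Second, for the real part of $\hat H_{FU}$ the crossed term changes sign, and $W_A^{\rm dir}-W_A^{\rm cr}=\bar\beta\,(2/\bar t-3)$. So $E(z)$ evolves with the exponent $2S_n-\frac12+\frac3{n+1}$, as in Refs. [5,9]. The sum and the difference together test the direct and the crossed term separately.

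This last exponent is that of the twist-3 part of $h_L(x)$, while $\gamma_n$ is that of $e(x)$ [8]. The violation of Gribov-Lipatov reciprocity found in Ref. [9] is thus an exchange of partners, $E\leftrightarrow h_L$ and $H\leftrightarrow e$. It is caused by the sign of the gluon fraction in $\omega$.

Statement (ii) follows from the identity

$$\big(\mathcal K+\mathcal K'+\tfrac32\big)C_g=C_{Pg},\qquad (Pg)(u)=\int_0^1dt\,t\,P(t)\,g(tu). \tag{14}$$

For polynomial $g$ this is the eigenfunction of Ref. [8]. For general $g$, take $u>w$ and put $\pi_u(v)=2v/[u(u-v)]+v/u^2$. Partial fractions in Eq. (9) show that the coefficient of $g(v)$ on the left, for $v\ne u,w$, is

$$\frac{k(v|u,w)}{v-w}+\frac{k(v|w,u)}{v-u}=\frac{\pi_u(v)\,\theta(u-v)-\pi_w(v)\,\theta(w-v)}{u-w}.$$

This is also its coefficient on the right. The two sides can therefore differ only by $a_1g(u)+a_2g(w)$. Both sides vanish for $g=1$, and both equal $-13/6$ for $g=u$, so $a_1=a_2=0$.

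For $C=C_g$ the function $c_n$ is proportional to

$$c_n^*(\beta)=\frac{1-\beta^{n-1}}{(n-1)\bar\beta}>0,\qquad\text{for which}\qquad A_n=\frac1{2(n+1)},\quad B_n=\frac{S_n-1}{n-1}. \tag{15}$$

The case $n=1$ is understood as a limit. Equation (2) now gives Eq. (4). All three moments are fixed multiples of $L_n$, which completes the proof of (ii).

For (iii), put

$$\rho(\beta)=\beta\,[2+(n+2)\bar\beta],\qquad p(\beta,\tau)=\frac2n\,e^{\gamma_n\tau}\rho(\beta)\,c_n(\beta,\tau).$$

Equation (8) acts on $c_n$ as it acts on the homogeneous function $u^{n-2}c_n(w/u)$. Its off-diagonal kernel $k_n(\beta|\beta')$ is positive. By (i), $\int p\,d\beta=L_n(0)$ is conserved for every initial condition, and this fixes the diagonal term. Hence $p$ obeys a master equation,

$$\partial_\tau p(\beta)=\int_0^1d\beta'\big[q(\beta|\beta')\,p(\beta')-q(\beta'|\beta)\,p(\beta)\big],\qquad q(\beta|\beta')=\frac{\rho(\beta)}{\rho(\beta')}\,k_n(\beta|\beta'). \tag{16}$$

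It preserves positivity. By (ii) it has the stationary solution $p_*\propto\rho\,c_n^*$, which I normalize to one.

From Eq. (9), the kernel $k_n$ contains the following terms:

- for all $\beta'$, the crossed term $\beta^{n-1}\beta'[2-\beta'+\beta/(1-\beta\beta')]$;
- for $\beta'<\beta$, the term $(\beta'/\beta)[2-\beta'+1/(\beta-\beta')]$ from $\mathcal K'$;
- for $\beta'>\beta$, the direct term, which is at least $(\beta/\beta')^{n-1}/(\beta'-\beta)\ge\beta^{n-1}$.

Each of them is at least $\beta^{n-1}\beta'(2-\beta')$, and two are present for every $\beta'$. The function $f=\beta(2-\beta)/\rho$ lies between $2/(n+4)$ and $1/2$. Therefore

$$q(\beta|\beta')\ge q_0(\beta)=\frac4{n+4}\,\beta^{n-1}\rho(\beta),\qquad \int_0^1q_0\,d\beta=\Delta_n .$$

The rest is Doeblin's argument for Markov processes. The difference $\delta p=p-L_n(0)p_*$ has zero integral, so the part $q_0$ of the kernel contributes just $-\Delta_n\delta p$ to Eq. (16). The remainder $q-q_0\ge0$ cannot increase $\|\delta p\|=\int|\delta p|\,d\beta$. Thus $\|\delta p(\tau)\|\le e^{-\Delta_n\tau}\|\delta p(0)\|$. Since $e^{\gamma_n\tau}K_n=-\int fp\,d\beta$, the range of $f$ gives

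$$\Big|e^{\gamma_n\tau}K_n(\tau)+\frac{L_n(0)}{2+\lambda_n}\Big|\le\frac{n}{4(n+4)}\,e^{-\Delta_n\tau}\,\|\delta p(0)\|. \tag{17}$$

This proves (iii). If $c_n(\beta)$ has one sign initially, it keeps that sign. In that case $0\le-\tilde L_n/K_n\le n/2$ at all scales, and $K_n(\tau)/K_n(0)$ stays within a factor $1+n/4$ of $e^{-\gamma_n\tau}$.

The first colour correction to the exponent can also be found, by the perturbation theory used for parton distributions in Ref. [11]. At finite $N_c$ the equation for $H$ involves the function with a quark-antiquark pair on one side of the cut and the gluon on the other. This is the same correlator $C$ at $w<0$. Let

$$d_n(s)=\int_1^\infty du\,u^{1-n}C(su,-\bar su).$$

In the present variables, and with Eq. (1), the equation for $\hat e_I$ in Eq. (14) of Ref. [5] reads

$$\partial_\tau L_n=-\Big(1-\frac1{N_c^2}\Big)\gamma_nL_n-\frac{2R_n}{N_c^2},\qquad R_n=\int_0^1\! d\beta\,c_n\Big[\frac{1+\beta}{n+1}-\beta\ln\beta\Big]+\int_0^1\! dt\,ds\,\frac{t^n\,\bar t\,s}{1-ts}\,d_n(s). \tag{18}$$

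The functional $L_n$ is a left eigenvector of the leading-colour kernel. The first-order shift of the eigenvalue is therefore obtained by evaluating Eq. (18) on the right eigenvector.

For polynomial $g$ both sides of Eq. (14) are polynomials. The identity thus extends to negative arguments, and by approximation to continuous $g$ that are smooth away from the origin. For $n>1$, take $g=u^{n-1}$ at $u>0$ and $g=-\sigma|u|^{n-1}$ at $u<0$. The sign $\sigma=\pm1$ labels the two combinations of quark and antiquark fragmentation, which evolve separately. Then

$$c_n=\frac{1-\beta^{n-1}}{\bar\beta},\qquad d_n=s^{n-1}+\sigma\bar s^{\,n-1},\qquad L_n=\frac{2\gamma_n+n-3}{n}.$$

Expanding $1/(1-ts)$ and integrating term by term gives

$$\gamma_n^{(N_c)}=\Big(1-\frac1{N_c^2}\Big)\gamma_n+\frac1{N_c^2}\,\frac{2nR_n}{2\gamma_n+n-3}+O(N_c^{-4}), \tag{19}$$

$$R_n=\frac{\pi^2}6-1+\frac{2S_n-2-1/n}{n+1}+\sigma\sum_{k=0}^\infty\frac{(k+1)!\,\Gamma(n)}{(k+n+1)\,\Gamma(k+n+3)}.$$

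Two exact values test this result, including the sign and normalization of the last term in Eq. (18). The functions $1$ and $u+w$ are the only symmetric homogeneous polynomials of degree zero and one. By Eq. (7) they are eigenfunctions at any $N_c$, with the anomalous dimensions of the two lowest quark-gluon operators in $e(x)$ [12]. For $(n,\sigma)=(2,+)$ and $(3,-)$ one finds $R_2=5/6$ and $R_3=35/36$. Equation (19) then gives

$$3\gamma_2^{(3)}=\frac{55}9,\qquad 3\gamma_3^{(3)}=\frac{73}9,$$

which are the known values. The diagonal approximation gives $36/9$ and $52/9$ instead.

It remains to apply these results to the asymmetries. Weight the $\sin\phi$ term with $|P_{h\perp}|/(zM_h)$ and take its $z^n$ moment. At tree level [13], the chiral-odd part of $F_{UL}^{\sin\phi}$ becomes

$$\frac{4M}{Q}\,x\sum_a e_a^2\big[xh_LK_n-h_{1L}^{\perp(1)}\tilde L_n\big]^a ,$$

and the Collins structure function becomes $2x\sum_ae_a^2h_1^aK_n^a$. For a target polarized along the beam, the latter enters with the factor $-(2Mx/Q)\sqrt{1-y}$ [14].

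In the Wandzura-Wilczek approximation $h_{1L}^{\perp(1)}=-xh_L/2$. Equation (4) then gives, for the chiral-odd part of the numerator of the asymmetry,

$$A_{UL}^{\sin\phi}\ \propto\ \frac MQ\,x^2\sqrt{1-y}\,\sum_ae_a^2K_n^a\big[(2-y)\,\kappa_n\,h_L^a-(1-y)\,h_1^a\big],\qquad \kappa_n=1-\frac{\lambda_n}2. \tag{20}$$

The two terms have the opposite signs established in Ref. [1], but the longitudinal one is reduced by a calculable factor. Where $h_L/h_1$ falls with $x$, the sign change discussed in Ref. [1] moves to smaller $x$.

The values for the lowest moments are listed below. The last column compares the evolution of $K_n$ on the family (ii) with the diagonal approximation. It is evaluated for $\tau=0.39$, which corresponds to running from $\alpha_s=0.33$ at a HERMES scale to $0.118$ at the $Z$ pole with $b_0\simeq8$.

| $n$ | $\gamma_n$ | diagonal exponent | $\lambda_n$ | $\kappa_n$ | $e^{-n\tau/(n+1)}$ |
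|---|---|---|---|---|---|
| 1 | 1 | 1/2 | 0.28 | 0.86 | 0.82 |
| 2 | 13/6 | 3/2 | 0.50 | 0.75 | 0.77 |
| 3 | 35/12 | 13/6 | 0.69 | 0.65 | 0.75 |

Equation (4) can be tested without any parton distribution. At tree level $\int d^2P_{h\perp}F_{UT}^{\sin\phi_S}=-(2M_h/Q)\,x\sum_ae_a^2h_1^a\tilde H^a/z$ [13]. On the family (ii), and asymptotically in general, it follows for every target and pion charge that

$$\int dz\,z^n\!\int d^2P_{h\perp}\,F_{UT}^{\sin\phi_S}=\frac{\lambda_n}{Q}\int dz\,z^{n-1}\!\int d^2P_{h\perp}\,|P_{h\perp}|\,F_{UT}^{\sin(\phi+\phi_S)}. \tag{21}$$

These results have the following limits. They concern the collinear moment $H_1^{\perp(1)}$ at one loop, so unweighted asymmetries need Sudakov factors in addition. Equation (20) omits the chiral-even contributions, and no fit to data has been made. The approach to the family (ii) is proved at leading colour only, and I have not shown that the level (19) remains the lowest one at $N_c=3$. Finally, the bound (17) does not force the correlator to be close to that family at present energies. Equation (21) measures how close it is, while Eq. (3) holds in any case.
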